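\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Op}{O_{\mathbb{P}}}
\DeclareMathOperator{\Var}{Var}

\title{The order of the largest rainbow tree near the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colour the edges of $G\left(n,\frac{1+\eps}{n}\right)$ independently and uniformly with $c$ colours, and let $L$ and $T$ be the orders of the largest component and of the largest rainbow tree. We show that for every $\eps=o(1)$, of either sign and including the critical window, and every $c=\omega(\log n)$, with high probability
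\[
\frac1T=(1+o(1))\left(\frac1L+\frac{\log\min\{\eps^{-2},\,c/\log n\}}{\pi c}\right).
\]
Cooley, Do, Erde and Missethan had treated the case $c=\Theta(n)$ outside the critical window, where $T=(1+o(1))L$. In the supercritical regime we also find the asymptotics of $L-T$. For $c=\alpha n$ and small constant $\eps>0$ it is close to $\frac{8}{\pi\alpha}\eps^2\log(1/\eps)n$. This disproves a conjecture of those authors and shows that the logarithmic factor in a theorem of Bell and Frieze is necessary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $G_c(n,p)$ be the binomial random graph $G(n,p)$ with each edge given an independent uniformly random colour from $[c]$. A subgraph is \emph{rainbow} if no colour occurs on it twice. Much of the work on this model concerns spanning or almost spanning structures. Frieze and McKay \cite{FM} determined when a rainbow spanning tree appears, rainbow Hamilton cycles were studied in \cite{FL,FK} among other papers, and Aigner-Horev, Hefetz and Lahiri \cite{AHL} embedded prescribed almost spanning trees.

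This paper is about the phase transition. Throughout, $p=\frac{1+\eps}{n}$, where $\eps$ may be negative. We write $L$ for the order of the largest component and $T$ for the order of the largest rainbow tree. For constant $\eps>0$, Erd\H{o}s and R\'enyi \cite{ER} showed that whp\footnote{With high probability, that is, with probability tending to $1$ as $n\to\infty$.} $L=(\gamma+o(1))n$, where $\gamma=2\eps+O(\eps^2)$ is the survival probability of a Poisson$(1+\eps)$ branching process. Following Bollob\'as \cite{Bol}, {\L}uczak described the \emph{weakly sub- and supercritical regimes}.

\begin{theorem}[\cite{L90}]\label{t:Luczak}
Let $\eps=o(1)$ and $|\eps|^3n\to\infty$.
\begin{enumerate}[(a)]
\item If $\eps<0$, then whp $L=(2+o(1))\eps^{-2}\log(|\eps|^3n)$.
\item If $\eps>0$, then whp $L=(2+o(1))\eps n$, and the second largest component has order $(2+o(1))\eps^{-2}\log(\eps^3n)$.
\end{enumerate}
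\end{theorem}

Cooley, Do, Erde and Missethan proposed $T$ as the rainbow counterpart of $L$. Their main result says that with linearly many colours the two agree.

\begin{theorem}[{\cite[Theorem 1.3]{CDEM}}]\label{t:CDEM}
Let $c=\Theta(n)$, $\eps=o(1)$ and $|\eps|^3n\to\infty$. Then whp $T=(1+o(1))L$.
\end{theorem}

They noted that $c=\omega(L^{3/2})$ suffices when $\eps<0$. For $c=\alpha n$ and small constant $\eps>0$ they conjectured that whp $T=(2\eps+O(\eps^2))n$ \cite[Conjecture 4.1]{CDEM}. Bell and Frieze came within a logarithmic factor of this error term.

\begin{theorem}[\cite{BF}]\label{t:BF}
Let $\alpha>0$, let $c=\alpha n$ and let $\eps>0$ be a sufficiently small constant. Then whp $T=\left(2\eps+O(\eps^2\log(1/\eps))\right)n$.
\end{theorem}

They also observed that $L-T=\Omega(\eps^2n)$, by looking at leaves.

\subsection{Main results}
Our main theorem determines $T$ asymptotically throughout the phase transition, for any superlogarithmic number of colours. When $\eps=0$ we read $\eps^{-2}$ as $\infty$.

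\begin{theorem}\label{t:main}
Let $\eps=o(1)$, let $c/\log n\to\infty$ and put $K=\min\{\eps^{-2},c/\log n\}$. Then whp
\[
T=(1+o(1))\left(\frac1L+\frac{\log K}{\pi c}\right)^{-1}.
\]
\end{theorem}

In the two regimes of Theorem~\ref{t:Luczak} we have $\log K=(2+o(1))\log(1/|\eps|)$ whenever $c\ge L$. So the conclusion of Theorem~\ref{t:CDEM} holds if and only if $c=\omega(L\log(1/|\eps|))$. For example, if $\eps>0$ and $c=\beta\eps n\log(1/\eps)$, then $T/L$ tends to $\pi\beta/(\pi\beta+4)$ in probability. Below the threshold $T=(\pi+o(1))c/\log K$, so a rainbow tree can use only a vanishing proportion of the colours.

Above the threshold, in the weakly supercritical regime, we determine how many vertices are lost.

\begin{theorem}\label{t:second}
Let $\eps>0$, $\eps=o(1)$ and $\eps^3n\to\infty$, and suppose that $c=\omega(\eps n\log(1/\eps))$ and $c=o(\eps^2n^2)$. Then whp
\[
L-T=(1+o(1))\frac{4\eps^2n^2}{\pi c}\log\min\left\{\frac1{\eps^2},\frac{\eps^2n^2}{c}\right\}.
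\]
\end{theorem}

Both theorems have consequences for constant $\eps$.

\begin{theorem}\label{t:sparse}
For every $\delta\in(0,1)$ there is $\eps_0>0$ such that for all constants $\eps\in(0,\eps_0)$ and $\alpha>0$, with $c=\alpha n$, whp
\[
\left(\frac1\gamma+\frac{(2+\delta)\log(1/\eps)}{\pi\alpha}\right)^{-1}\le\frac Tn\le\left(\frac1\gamma+\frac{(2-\delta)\log(1/\eps)}{\pi\alpha}\right)^{-1}.
\]
\end{theorem}

For fixed $\alpha$, both bounds have the form
\[
2\eps-\left(\frac{8+O(\delta)}{\pi\alpha}\right)\eps^2\log\frac1\eps
\]
once $\eps$ is small enough. Hence \cite[Conjecture 4.1]{CDEM} is false for every $\alpha$, and the error term in Theorem~\ref{t:BF} has the correct order.

\subsection{Proof outline and key ideas}
We start from three ideas in earlier work. From \cite{CDEM} we take the splitting of a component into its $2$-core and a forest, and the rule that of two forest edges with the same colour one should give up the one carrying the smaller branch. From \cite{BF} we take the processing of edges in decreasing order of branch size, and the comparison of colour repetitions in the core with percolation.

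The formula can be guessed as follows. In a random forest on $w$ vertices about $w\sqrt{2/(\pi x)}$ branches have order at least $x$. Repeated colours at scale $x$ should therefore cost $\frac{w^2}{\pi c}\cdot\frac{dx}{x}$ vertices. As we descend through the scales from $K$ to $1$, the number $w$ of surviving vertices drops, and $1/w$ increases by $1/(\pi c)$ per unit of $\log x$.

The main difficulty is to show that no clever choice at large scales reduces the cost at smaller ones. In depth-first order, deleting large branches leaves a union of few intervals. There are so few such sets that a union bound controls the cost on all of them at once. This solves the problem for forests. To pass to $G_c(n,p)$, we show that most of any rainbow tree lies in a small number of components of a slightly subcritical subgraph, and take a second union bound over the possible sets of components.

\subsection{Outline of the paper}
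Section~\ref{s:prelim} contains preliminaries and Section~\ref{s:forests} treats randomly coloured forests. Theorems~\ref{t:main}, \ref{t:second} and \ref{t:sparse} are proved in Sections~\ref{s:main}, \ref{s:second} and \ref{s:sparse} respectively. Section~\ref{s:disc} describes what remains open.

\section{Preliminaries}\label{s:prelim}

\subsection{Asymptotics}
Logarithms are natural, and we omit rounding where it is harmless. Parameters may depend on $n$. A statement proved for all admissible sequences of parameters automatically holds uniformly, and we use this freely. We write $X=\Op(a)$ if $X/a$ is bounded in probability. Put
\[
\phi_K(W)=\left(\frac1W+\frac{\log K}{\pi c}\right)^{-1}.
\]
This is increasing in $W$, has order $\min\{W,c/\log K\}$, and satisfies $\phi_K(xW)\ge x\phi_K(W)$ for $x\le1$.

\subsection{Concentration}
We use the Chernoff bound $\Pb(X\ge\E X+y)\le\exp\left(-\frac{y^2}{2(\E X+y/3)}\right)$ for binomial $X$. We also use the bounded differences inequality: if $X$ is a function of $m$ independent variables, each of which can change it by at most $d$, then $\Pb(|X-\E X|\ge y)\le2\exp(-2y^2/(md^2))$. Both can be found in \cite{JLR}.

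\subsection{The largest component}
Let $F(m,t)$ be a uniformly random forest on $m$ labelled vertices with $t$ trees, each containing one of $t$ specified roots. Given the vertex set of the largest component and its non-empty $2$-core $C$, the remaining edges of that component form a copy of $F(L,|V(C)|)$, since all such forests are equally likely.

\begin{lemma}\label{l:core}
Let $\eps>0$, $\eps=o(1)$ and $\eps^3n\to\infty$.
\begin{enumerate}[(a)]
\item {\rm(\cite{L91,PW})} Whp $C$ has $(2+o(1))\eps^2n$ vertices and $(2+o(1))\eps^2n$ edges.
\item {\rm(\cite[Theorem 2]{DKLP})} Let $\mu<1$ satisfy $\mu e^{-\mu}=(1+\eps)e^{-(1+\eps)}$, so that $1-\mu=(1+o(1))\eps$. There is a model consisting of a random $2$-core, with independent Poisson$(\mu)$ Galton--Watson trees attached to its vertices, such that any property holding whp in this model holds whp for the largest component of $G(n,p)$.
\end{enumerate}
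\end{lemma}

We will twice use the following coupling, as in \cite{BF}. Given the uncoloured graph, suppose that some edges have their colours examined one at a time, and that each is \emph{rejected} with conditional probability at most $\rho$. Then we may declare the edges \emph{closed} independently with probability $\rho$ in such a way that every rejected edge is closed. The other, \emph{open}, edges form a copy of $G(n,(1-\rho)p)$.

\subsection{Random forests}
In a rooted forest, the \emph{branch} $I(u)$ consists of $u$ and its descendants. We put $B(u)=|I(u)|$ and $I(D)=\bigcup_{u\in D}I(u)$. For a non-root $u$, the number $B(u)$ is the \emph{bridge number} of the edge from $u$ to its parent, and we call the colour of that edge the colour of $u$. Roots receive independent uniform dummy colours. When we prune a forest by deleting the branch of a root, we keep the root itself. A \emph{clash} is a pair $\{u,v\}$ of vertices of the same colour. Its \emph{weight} is $\min\{B(u),B(v)\}$, and a member attaining this minimum is its \emph{smaller member}.

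We use the standard depth-first encoding (see \cite{Jan}). Order siblings at random, number the vertices in depth-first order, and let $\xi_u$ be the number of children of $u$. Then
\[
B(u)=\min\{k\ge1:\xi_u+\dots+\xi_{u+k-1}=k-1\},\qquad I(u)=\{u,\dots,u+B(u)-1\}.
\]
Any two branches are nested or disjoint. In the \emph{Poisson$(\mu)$ sequence}, where $\mu\le1$, the variables $\xi_1,\xi_2,\dots$ are independent Poisson$(\mu)$ and the colours are independent and uniform. It encodes a sequence of independent Galton--Watson trees, and
\begin{equation}\label{e:borel}
\Pb(B(u)=k)=\beta_k\,\mu^{k-1}e^{(1-\mu)k},\qquad\text{where}\quad\beta_k=\frac{k^{k-1}e^{-k}}{k!}=\frac{1+O(1/k)}{\sqrt{2\pi}\,k^{3/2}}.
\end{equation}
Given $B(u)=k$, the branch of $u$ has the shape of a uniformly random rooted labelled tree on $k$ vertices.

Call a random forest a \emph{Cayley forest} if, given the orders of its trees, they are independent uniformly random rooted trees. The forest $F(m,t)$ is an example.

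\begin{lemma}\label{l:moments}
Let $F$ be a Cayley forest on $W$ vertices and let $N(x)=|\{u:B(u)\ge x\}|$.
\begin{enumerate}[(a)]
\item For $x\ge1$ we have $\E N(x)=O(W/\sqrt x)$ and $\E\sum_{B(u)<x}B(u)=O(W\sqrt x)$.
\item Let $1\le b\le b'$. The sum of $B(u)$ over all pairs $(u,v)$ with $B(u)\le B(v)$, $B(u)<b'$ and $B(v)\ge b$ is $\Op\left(W^2\log^2(eb'/b)\right)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a uniformly random rooted tree of order $s$, the expected number of vertices with $B(u)=k<s$ is
\[
\binom sk\frac{k^{k-1}(s-k)^{s-k}}{s^{s-1}}=(s-k)\frac{\beta_k\beta_{s-k}}{\beta_s}=O\left(\frac{s^{3/2}}{k^{3/2}(s-k)^{1/2}}\right).
\]
Summing over $k\ge x$ and adding the root gives $O(s/\sqrt x)$. Summing over the trees gives the first bound in (a). The second follows since $\sum_{B(u)<x}B(u)\le\sum_{1\le y<x}N(y)$.

In (b), the pairs with $B(u)<b$ contribute at most $N(b)\sum_{B(u)<b}B(u)=\Op(W^2)$. The others contribute at most $\sum_x2xN(x)^2\le2\left(\sum_x\sqrt xN(x)\right)^2$, where $x$ runs over the numbers $2^ib<b'$ with $i\ge0$. By (a), the last sum has mean $O(W\log(eb'/b))$.
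\end{proof}

\begin{lemma}\label{l:Fmt}
Let $F=F(m,t)$ have trees of orders $s_1,\dots,s_t$, and let $\Sigma$ be the sum of the bridge numbers of its edges.
\begin{enumerate}[(a)]
\item $\E\Sigma\le m^2/t$.
\item $\E\sum_is_i^2\le2m^3/t^2$. The total order of $t'$ specified trees has mean $t'm/t$ and variance at most $2t'(m/t)^3$.
\item If $t\le m/2$, then $F$ is distributed as the first $m$ terms of the Poisson$(1)$ sequence conditioned on an event of probability $\exp(-O(t^2/m+\log m))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \cite[Claim 2.4]{CDEM}, which bounds the expected bridge number of a random edge by $m/(t+1)$.

For (b), condition on the path from a vertex $v$ to its root, say of length $d$. Deleting its edges leaves a copy of $F(m,t+d)$, so the tree of $v$ has expected order $(d+1)m/(t+d)$. The depths of all vertices sum to $\Sigma$, so $\E\sum_is_i^2\le(m/t)(\E\Sigma+m)\le2m^3/t^2$. The $s_i$ are exchangeable with constant sum, so their covariances are non-positive, and the rest follows.

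In (c), the event is that the $t$-th tree ends at position $m$. Its probability is $\frac tm\Pb(\mathrm{Po}(m)=m-t)$, and we apply Stirling's formula.
\end{proof}

\section{Rainbow subforests}\label{s:forests}

For a finite set $A$ of vertices and $1\le a<b$, define
\begin{align*}
V_{a,b}(A)&=\{u: a\le B(u)<b,\ I(u)\subseteq A\},\\
\Lambda_{a,b}(A)&=\min\{|I(D)|: D\subseteq V_{a,b}(A)\text{ and }V_{a,b}(A)\setminus D\text{ contains no clash}\}.
\end{align*}
Thus $\Lambda_{a,b}(A)$ is the cost of resolving the clashes in $A$ at scales between $a$ and $b$. It is increasing in $A$, and depends only on the terms of the sequence indexed by $A$. For a forest $F$ on $[W]$ we write $\Lambda_{a,b}(F)=\Lambda_{a,b}([W])$.

\begin{lemma}\label{l:conc}
There is an absolute constant $\kappa$ with the following property. Let $A\subseteq[W]$ and $b\le W$, and let $M$ be a median of $\Lambda_{a,b}(A)$ in the Poisson$(1)$ sequence. Then for all $y>0$,
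\[
\Pb(|\Lambda_{a,b}(A)-M|\ge y)\le\kappa\exp\left(-\frac{y^2}{\kappa Wb}\right).
\]
\end{lemma}

\begin{proof}
Split $[W]$ into $O(W/b)$ blocks of length $b$ and alter the terms in one block. Membership of $u$ in $V_{a,b}(A)$, and the branch and colour of a member, can change only if $u$ lies in this block or the previous one. Adding all members in these two blocks to $D$ costs at most $3b$ vertices. So $\Lambda_{a,b}(A)$ changes by at most $3b$. The bounded differences inequality gives concentration about the mean, and hence about the median.
\end{proof}

\subsection{A short range of scales}
While only a small proportion of the vertices is lost, different clashes hardly interact.

\begin{lemma}\label{l:step}
Consider the Poisson$(\mu)$ sequence. Let $A$ be a union of at most $q$ intervals, let $w=|A|$ and let $\Delta=\log(b/a)$. Suppose that
\[
\Delta\to\infty,\qquad(1-\mu)^2b\to0,\qquad qb=o(w),\qquad w\Delta=o(c),\qquad bc=O(w^2).
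\]
Then whp $\Lambda_{a,b}(A)=(1+o(1))\dfrac{w^2\Delta}{\pi c}$.
\end{lemma}

\begin{proof}
Write $V=V_{a,b}(A)$, and in this proof let $N(y)=|\{u\in V:B(u)\ge y\}|$. Let $\omega\to\infty$ so slowly that $\omega^3b=o(w)$, $\omega w\Delta=o(c)$ and $\log\omega=o(\Delta)$.

We first study the uncoloured forest. By \eqref{e:borel}, $\Pb(B(u)=k)=(1+o(1))\beta_k$ uniformly for $k<b$. As $qb=o(w)$, it follows that $\E N(y)=(1+o(1))w\sum_{y\le k<b}\beta_k$ for $a\le y<b$. For $u<v$, the event that $u$ is counted by $N(y)$ and $v\notin I(u)$ depends only on terms before $v$, so it is independent of whether $v$ is counted. Only nested pairs therefore contribute positively to the variance, and Lemma~\ref{l:moments}(a) gives
\[
\Var N(y)=O\Big(w\sum_{k<b}\beta_k\frac k{\sqrt y}\Big)=O\left(w\sqrt{b/y}\right).
\]
By Chebyshev's inequality, $|N(y)-\E N(y)|>w/(\omega\sqrt y)$ has probability $O(\omega^2\sqrt{by}/w)$. Summed over the values $y=a(1+1/\omega)^i<b$, this is $O(\omega^3b/w)=o(1)$. Since $N$ is monotone, whp
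\begin{equation}\label{e:N}
N(y)=O\left(\frac w{\sqrt y}\right)\text{ for all }y>0,\qquad N(y)=(1+o(1))w\sqrt{\frac2{\pi y}}\text{ for }a\omega\le y\le\frac b\omega.
\end{equation}
Next, let $Q=\sum_{x\in V}\sum_{u\in V\cap I(x)}\sqrt{B(u)/B(x)}$. Given $B(x)=k$, the inner sum has mean $O(\sqrt k\Delta)$, by Lemma~\ref{l:moments}(a) applied to dyadic ranges of $B(u)$. Hence $\E Q=O(w\Delta^2)$, and whp $Q\le\sqrt\omega\,w\Delta^2$.

Fix a forest with these properties and reveal the colours. Let $X$ be the total weight of the clashes in $V$. Deleting the smaller member of each clash shows that $\Lambda_{a,b}(A)\le X$. By \eqref{e:N},
\[
\E X=\frac1c\sum_{y\ge1}\binom{N(y)}2=(1+o(1))\frac{w^2\Delta}{\pi c},
\]
since the values of $y$ outside $[a\omega,b/\omega]$ contribute $O(w^2\log\omega/c)$. The events that different pairs clash are pairwise independent. So $\Var X\le b\,\E X=o((\E X)^2)$, and whp $X=(1+o(1))\E X$.

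For the lower bound, call a clash $\{u,v\}$ \emph{balanced} if $1/\omega\le B(u)/B(v)\le\omega$. Call a balanced clash \emph{clean} if neither of its members lies in the branch of a member of a different balanced clash. The sets $I(u)\cup I(v)$ belonging to different clean clashes are disjoint, and any admissible $D$ contains a member of each clash. So $\Lambda_{a,b}(A)$ is at least the total weight of the clean clashes.

By \eqref{e:N} we have $\sum_{u\in V}\sqrt{B(u)}=O(w\Delta)$. The unbalanced clashes thus have expected weight at most
\[
\frac1c\sum_{u\in V}B(u)N(\omega B(u))=O\left(\frac{w^2\Delta}{c\sqrt\omega}\right).
\]
If a balanced clash is not clean, we can write it as $\{u,v\}$ with $u\in I(x)$, where $x$ belongs to a different balanced clash. Since $\sum_{v\in V}\min\{B(u),B(v)\}=O(w\sqrt{B(u)})$, these clashes have expected weight at most
\[
\frac1{c^2}\sum_{x\in V}\sum_{u\in V\cap I(x)}N\left(\frac{B(x)}\omega\right)O\left(w\sqrt{B(u)}\right)=O\left(\frac{\sqrt\omega\,w^2Q}{c^2}\right)=O\left(\frac{\omega w\Delta}c\cdot\frac{w^2\Delta}c\right).
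\]
Both bounds are $o(\E X)$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{All scales}

\begin{proposition}\label{p:all}
Consider the Poisson$(1)$ sequence. Let $b\to\infty$, $\ell=\log b$ and $b\le W$.
\begin{enumerate}[(a)]
\item If $W\le c\ell^6$, then whp $W-\Lambda_{1,b}([W])\le(1+o(1))\phi_b(W)$.
\item If $W=O(c/\ell)$, then whp $W-\Lambda_{1,b}([W])\ge(1-o(1))\phi_b(W)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal P$ be a set of pairs $(j,k)$ with $j\le k<b$. The clashes $\{u,v\}$ in $V_{1,b}([W])$ with $(B(u),B(v))\in\mathcal P$ have expected total weight at most
\begin{equation}\label{e:crude}
\frac{W^2}c\Big(O(1)+\sum_{(j,k)\in\mathcal P}j\beta_j\beta_k\Big).
\end{equation}
Indeed, disjoint branches are independent, and by Lemma~\ref{l:moments}(a) nested pairs contribute $O\left(\frac Wc\sum_{k<b}\beta_kk^{3/2}\right)=O(Wb/c)$. In particular $\E\Lambda_{1,b}([W])=O(W^2\ell/c)$. If $W<c\ell^{-2}$, this is $o(W)$ and $\phi_b(W)=(1-o(1))W$, so both parts hold. From now on assume that $c\ell^{-2}\le W\le c\ell^6$.

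Put $r=\lfloor\sqrt\ell\rfloor$, $g=\ell^{1/4}$, $k_i=b^{1-i/r}$ and $b_i=k_ie^{-g}$. For $0\le i<r$ we call $[k_{i+1},b_i)$ the $i$-th \emph{window} and $[b_i,k_i)$ the $i$-th \emph{gap}. Write $V_i$ and $\Lambda_i$ for $V_{k_{i+1},b_i}$ and $\Lambda_{k_{i+1},b_i}$. Each window has logarithmic length $\Delta=\ell/r-g$, and $r\Delta=(1-o(1))\ell$.

Let $\mathcal A_i$ be the family of subsets of $[W]$ that are unions of at most $2W/k_i$ intervals. Then $|\mathcal A_i|\le\exp(O(W\ell/k_i))$. Any set obtained from $[W]$ by removing branches of order at least $k_i$ belongs to $\mathcal A_i$. Put $w_-=c\ell^{-3}$ and $w_+=c\ell^{-2/3}$. We claim that whp
\begin{equation}\label{e:uniform}
\Lambda_i(A)=(1+o(1))\frac{|A|^2\Delta}{\pi c}\qquad\text{for all $i<r$ and all $A\in\mathcal A_i$ with $w_-\le|A|\le w_+$.}
\end{equation}
As $e^g$ exceeds every fixed power of $\ell$, each such $A$ satisfies the hypotheses of Lemma~\ref{l:step}, which gives the median of $\Lambda_i(A)$. By Lemma~\ref{l:conc}, a deviation of $c\ell^{-6}=o(w_-^2\Delta/c)$ from the median has probability at most $\kappa\exp\left(-e^g\ell^{-24}W/(\kappa k_i)\right)$. A union bound proves \eqref{e:uniform}, which we now assume.

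(a) Let $D$ attain $\Lambda_{1,b}([W])$. Let $A_i$ be obtained from $[W]$ by removing the branches of those $u\in D$ with $B(u)\ge k_i$, and let $w_i=|A_i|$. Then $w_0=W$ and $w_r=W-\Lambda_{1,b}([W])$. For any $A\subseteq A_i$, the set $D\cap V_i(A)$ is admissible for $\Lambda_i(A)$, and its branches avoid $A_{i+1}$. Hence $|A\setminus A_{i+1}|\ge\Lambda_i(A)$.

If $w_i>w_+$, then $A_i$ contains at least $w_i/(2w_+)$ disjoint sets each made up of $w_+$ consecutive elements of $A_i$. These sets lie in $\mathcal A_i$, so \eqref{e:uniform} gives $w_{i+1}\le(1-\ell^{-1/6}/7)w_i$. Thus $w_i\le w_+$ after $O(\ell^{1/6}\log\ell)=o(r)$ steps. If $w_-\le w_i\le w_+$, then taking $A=A_i$ gives
\[
\frac1{w_{i+1}}\ge\frac1{w_i}+(1-o(1))\frac\Delta{\pi c}.
\]
So either $w_r<w_-=o(\phi_b(W))$, or $1/w_r\ge1/W+(1-o(1))\ell/(\pi c)$. This proves (a).

(b) Let $A_0=[W]$ and $A_{i+1}=A_i\setminus I(D_i)$, where $D_i$ attains $\Lambda_i(A_i)$. Then $A_i\in\mathcal A_i$, and $w_i=|A_i|$ is at most $W\le w_+$. While $w_i\ge w_-$, \eqref{e:uniform} and $w_i\Delta=o(c)$ give
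\[
\frac1{w_{i+1}}=\frac1{w_i}+(1+o(1))\frac\Delta{\pi c}.
\]
By induction $w_i\ge(1-o(1))\phi_b(W)>w_-$ for all $i\le r$.

If $u\in V_{1,b}([W])\cap A_r$ and $B(u)$ lies in the $i$-th window, then $I(u)\subseteq A_i$, because $A_i$ was formed by removing larger branches that do not contain $u$. So $u\in V_i(A_i)\setminus D_i$, and no clash within a single window survives in $A_r$. For every other clash we delete the branch of the smaller member. In \eqref{e:crude}, the pairs with $j$ in the $i$-th gap contribute $O(g)$ to the sum, and those with $j$ in the $i$-th window and $k\ge b_i$ contribute $O(1)$. The expected further loss is therefore $O(rgW^2/c)=o(W)$. Since $W=O(\phi_b(W))$, this proves (b).
\end{proof}

\subsection{Lower bounds for $F(W,t)$}

\begin{proposition}\label{p:lower}
Let $K\to\infty$, $\ell=\log K$, $K\le W=O(c/\ell)$ and $t\le\ell W/\sqrt K$. Colour the edges of $F=F(W,t)$ with bridge number at least $K$ by any rule, and then colour the other edges independently and uniformly. Whp we can delete branches so that at least $(1-o(1))\phi_K(W)$ vertices remain, and no remaining edge whose bridge number in $F$ is less than $K$ has the same colour as another remaining edge.
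\end{proposition}

\begin{proof}
Let $b=K\ell^{-10}$. By Proposition~\ref{p:all}(b) and Lemma~\ref{l:conc} with $y=W/\ell$, the inequality $W-\Lambda_{1,b}([W])\ge(1-o(1))\phi_K(W)$ fails in the Poisson$(1)$ sequence with probability at most $\kappa\exp(-\ell^8W/(\kappa K))$. The event in Lemma~\ref{l:Fmt}(c) has probability $\exp(-O(\ell^2W/K))$, as $\log W\le\ell+W/K$. So the inequality holds whp in $F$, and we delete the corresponding branches.

It remains to resolve clashes of weight less than $K$ with a member satisfying $B(v)\ge b$. Each relevant pair of edges clashes with probability $1/c$. By Lemma~\ref{l:moments}(b), deleting the smaller members costs $\Op(W^2(\log\ell)^2/c)$ vertices, which is whp $o(W)=o(\phi_K(W))$.
\end{proof}

\begin{corollary}\label{c:attach}
Let $K,W,t$ be as in Proposition~\ref{p:lower}, and suppose that $K=W$ or $t\ge W/(2\sqrt K)$. Let $R$ be a fixed rainbow tree on $t$ vertices, and let $F$ be a uniformly coloured copy of $F(W,t)$ rooted at $V(R)$. Then whp $R\cup F$ contains a rainbow tree of order at least $(1-o(1))\phi_K(W)$.
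\end{corollary}

\begin{proof}
The number of edges of $F$ with bridge number at least $K$ is $0$ if $K=W$, and is $\Op(t)$ otherwise, by Lemma~\ref{l:moments}(a). Apply Proposition~\ref{p:lower}, and also delete the branch below each edge of $F$ that shares its colour with an edge of $R$ or with another edge of bridge number at least $K$. By Lemma~\ref{l:Fmt}(a) this costs $\Op(t\Sigma/c)=\Op(W^2/c)$ vertices, which is whp $o(W)$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Throughout this section $G=G_c(n,p)$, the parameter $K\to\infty$ is as in Theorem~\ref{t:main}, and $\ell=\log K$.

\subsection{The upper bound}
Set
\[
\eta=\frac{\ell^5}{\sqrt K},\qquad h=\frac{\sqrt K}{\ell^6},\qquad J=\frac{10c\ell}{h^2}=\frac{10c\ell^{13}}K,\qquad W_0=\frac{J\ell^2}{\eta^2}=10c\ell^5,\qquad b=\frac K{\ell^{100}}.
\]
The definition of $K$ gives $|\eps|\le1/h$, $|\eps|=o(\eta)$ and $J\ge\log n$.

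\emph{Mark} each edge of $G$ independently with probability $(\eps+\eta)/(1+\eps)\le2\eta$. The unmarked edges form a graph $G'\sim G_c(n,p')$ with $p'=(1-\eta)/n$. Given $G'$, every other pair is a marked edge independently with probability at most $3\eta/n$. A \emph{cluster} is a set of at most $J$ components of $G'$ whose union is connected in $G$.

\begin{claim}\label{c:fewmarks}
Whp $G$ contains a rainbow tree $S^\circ$ with $(1-o(1))T$ vertices and fewer than $J$ marked edges.
\end{claim}

\begin{proof}
Let $m=Jh$. An ordered rooted tree with $m$ edges and at most $J$ non-root leaves is determined by the fewer than $2J$ turning points of its contour walk, which has $2m$ steps. So there are at most $(eh)^{2J}\le e^{J\ell}$ such trees. The expected number of rainbow copies of them in $G$ is at most
\[
e^{J\ell}\,n(1+\eps)^m\exp\left(-\frac{m(m-1)}{2c}\right)\le n\exp(J\ell+J-4J\ell)=o(1),
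\]
where we used $m^2/(2c)=5J\ell$. So whp there are none.

Choose a largest rainbow tree $S$ without looking at the marks, and grow a subtree $R$ from one vertex of $S$. While some vertex is at distance at least $h$ from $R$ in $S$, add to $R$ the first $h$ edges of the path towards it. Each step creates at most one leaf, so whp there are fewer than $J$ steps. At the end, every vertex of $S$ is within distance $h$ of $R$.

Now reveal the marks. The expected number of marked edges in $R$ is at most $2\eta Jh=2J/\ell$. The expected number of vertices whose path to $R$ in $S$ contains a marked edge is at most $2\eta hT=2T/\ell$. Remove these vertices to obtain $S^\circ$, and apply Markov's inequality.
\end{proof}

\begin{claim}\label{c:clusters}
Whp there are at most $e^{3J\ell}$ clusters, each has at most $W_0$ vertices, and at most $c\ell^{-3}$ vertices lie in components of $G'$ that are not trees.
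\end{claim}

\begin{proof}
Consider $j\le J$ components of $G'$ with orders $s_1,\dots,s_j$ summing to $W$. By the weighted form of Cayley's formula, they form a cluster with probability at most $(3\eta/n)^{j-1}W^{j-2}\prod_is_i$. The product counts the ways of choosing one vertex in each component. Let $P_{j,W}$ be the probability that $j$ given vertices lie in different components of $G'$ of total order $W$. The expected number of clusters with parameters $j$ and $W$ is then at most
\begin{equation}\label{e:clusters}
\binom nj\left(\frac{3\eta W}n\right)^{j-1}P_{j,W}\le n\left(\frac{9\eta\max\{W,W_0\}}J\right)^JP_{j,W}.
\end{equation}
For $W\le W_0$ this is at most $n(9\ell^2/\eta)^J\le ne^{J\ell}$. Summing over $j,W\le n$ and using Markov's inequality, whp there are at most $e^{3J\ell}$ such clusters.

For $W>W_0$, write $W=xJ/\eta^2$ with $x>\ell^2$. Exploring the components and applying the Chernoff bound gives
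\[
P_{j,W}\le\Pb\left(\mathrm{Bin}(nW,p')\ge W-J\right)\le e^{-\eta^2W/8},
\]
since $J\le\eta W/2$. So \eqref{e:clusters} is at most $n(9x/\eta)^Je^{-xJ/8}\le ne^{-J\ell^2/9}$, which sums to $o(1)$.

Finally, the expected number of vertices on cycles of $G'$ is at most $\sum_{k\ge3}(1-\eta)^k\le1/\eta$, and exploring onwards from each such vertex reaches at most $1/\eta$ vertices in expectation. So the components that are not trees have expected total order at most $\eta^{-2}\le c\ell^{-10}$.
\end{proof}

Condition on the vertex sets of the components of $G'$, on which of them are trees, and on the marked edges between different components. This determines the clusters, and we may assume that Claim~\ref{c:clusters} holds. The tree components are still independent, uniformly random and uniformly coloured. Root each at a random vertex.

Fix a cluster, and let $F$ be the forest formed by its tree components, with orders $s_i$ summing to $W$. Note that $W\le\min\{L,W_0\}$. The forest $F$ is distributed as the start of the Poisson$(1)$ sequence conditioned on an event of probability
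\[
\prod_i\beta_{s_i}\ge\exp\left(-O\left(J\log(1+W_0/J)\right)\right)=e^{-O(J\ell)},
\]
by \eqref{e:borel} and concavity of the logarithm. Apply Proposition~\ref{p:all}(a) and Lemma~\ref{l:conc} with $y=c\ell^{-3}$. Since $y^2/(W_0b)=\Omega(J\ell^{76})$, the failure probability is small enough to absorb both the conditioning and a union bound. Hence whp, for every cluster,
\begin{equation}\label{e:upper}
W-\Lambda_{1,b}(F)\le(1+o(1))\phi_K(L)+c\ell^{-3}.
\end{equation}
(If $W<b$ this is trivial, as $b\le c\ell^{-3}$.)

The components of $G'$ met by $S^\circ$ form a cluster. Let $F$ be its forest and let $S'=V(S^\circ)\cap V(F)$. The unmarked edges of $S^\circ$ split $S'$ into at most $J$ subtrees of $F$. In each of these, call the vertex closest to the root its \emph{top}. Let $D$ consist of those $u$ with $B(u)<b$ that are tops or lie outside $S'$. Every other vertex with $B(u)<b$ is joined to its parent by an edge of $S^\circ$, so $D$ is admissible for $\Lambda_{1,b}(F)$.

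Suppose that $v\in S'\cap I(u)$ for some $u\in D$. Walking from $v$ towards the root, we reach a top no later than we reach $u$. So $v$ lies in the branch of a top, and this branch has order less than $b$. Therefore
\[
|S'|\le W-|I(D)|+Jb\le W-\Lambda_{1,b}(F)+10c\ell^{-87}.
\]
With \eqref{e:upper} and the two claims, this gives $T\le(1+o(1))\phi_K(L)+O(c\ell^{-3})$ whp. If $L\ge c\ell^{-2}$, the last term is $o(\phi_K(L))$. Otherwise $T\le L=(1+o(1))\phi_K(L)$ in any case. This proves the upper bound.

\subsection{The lower bound}
Fix a small $\delta>0$ and let $L^*=\min\{L,c/(\delta\ell)\}$. Since $\phi_K(L^*)\ge(1-\pi\delta)\phi_K(L)$, it suffices to find whp a rainbow tree of order at least $(1-O(\delta))\phi_K(L^*)$. Passing to a subsequence, we may assume that one of the following holds:
\begin{enumerate}[(1)]
\item $\eps^3n\to-\infty$, or else $c=O(\eps^{-2}\log n)$ and $c/\ell=o(n^{2/3})$;
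\item $\eps^3n\to\infty$ and $\eps^2c/\log n\to\infty$;
\item $\eps^3n=O(1)$ and $c/\ell=\Omega(n^{2/3})$.
\end{enumerate}
To see that nothing is missed, suppose first that $\eps^3n\to\infty$ and $c=O(\eps^{-2}\log n)$. Then either $c\le\sqrt n$ or $\ell=\Omega(\log n)$, so $c/\ell=o(n^{2/3})$. Suppose next that $\eps^3n=O(1)$ and $c/\ell=o(n^{2/3})$. Then $\ell\le\log c$ gives $c=O(n^{2/3}\log n)=O(\eps^{-2}\log n)$.

\subsubsection*{Case (1): the subcritical regime, or few colours}
The function $f(\eta)=2\eta^{-2}\log(\eta^3n)$ is decreasing for $\eta^3n\ge5$. Let $\eta$ be the least number such that $\eta\ge-\eps$, $\eta^3n\ge5$ and $f(\eta)\le c/(\delta\ell)$. Then $\eta\to0$, because $c/(\ell\log n)\ge K/\ell\to\infty$. Also $\eta^3n\to\infty$, by the assumption of this case. Either $\eta=-\eps$ or $f(\eta)=c/(\delta\ell)$, so by Theorem~\ref{t:Luczak} whp $f(\eta)\ge(1-o(1))L^*$.

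Put $K'=\eta^{-2}$. If $K'\le\sqrt n$, the bound on $f(\eta)$ gives $K'=O(c/\log n)$. Otherwise $\sqrt n\le K'\le c$. In both situations $\log K'\le(1+o(1))\log(c/\log n)$. Moreover $K'\le\eps^{-2}$ or $c/\log n=O(\eps^{-2})$, and so $\log K'\le(1+o(1))\ell$.

By monotonicity it is enough to work in $G_c(n,p')$ with $p'=(1-\eta)/n\le p$. Let $m=(1-\delta)f(\eta)$. Call a component \emph{good} if it is a tree of order $s\in[m,m+K']$ containing a rainbow tree of order at least $(1-\delta)\phi_K(m)$.

By Lemma~\ref{l:moments}(a), with probability at least $3/4$ a uniformly random rooted tree of such an order has $O(\eta m)$ edges of bridge number at least $K'$. These edges then receive distinct colours with probability at least
\[
\exp\left(-O(\eta^2m^2/c)\right)=(\eta^3n)^{-o(1)},
\]
since $m=o(c)$. Apply Proposition~\ref{p:lower} with $K'$ in place of $K$ and $t=1$, using the rule that gives these edges uniformly random distinct colours whenever possible. It follows that a tree component of order $s$ is good with probability $(\eta^3n)^{-o(1)}$.

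As $s=o(\eta n)$ and $\eta^2s\to\infty$, Stirling's formula shows that the expected number of tree components of order $s$ is
\[
\binom nss^{s-2}(p')^{s-1}(1-p')^{sn-s(s+3)/2+1}=ns^{-5/2}e^{-(1+o(1))\eta^2s/2}.
\]
Summing over $s$, the number $X$ of good components has $\E X=(\eta^3n)^{\delta-o(1)}\to\infty$. The expected number of ordered pairs of distinct good components of orders $s$ and $s'$ is the product of the two separate expectations and the factor
\begin{equation}\label{e:negcor}
\frac{\binom{n-s}{s'}}{\binom n{s'}}(1-p')^{-ss'}\le\exp\left(-\frac{ss'}n+\frac{ss'p'}{1-p'}\right)\le1.
\end{equation}
Hence $\Var X\le\E X$, and whp there is a good component.

\subsubsection*{Case (2): the supercritical regime}
Here $K=\eps^{-2}$. Let $t=(1-\delta)\min\{2\eps^2n,\eps c/(\delta\ell)\}$ and $\rho=t/c$. Then $\eps t\to\infty$ and $\rho=o(\eps)$.

Grow a rainbow tree $R$ in the core $C$ from a uniformly random vertex, stopping when it has $t$ vertices. At each step, examine a new edge of $C$ leaving $R$, and reject it if its colour already occurs in $R$. This happens with probability at most $\rho$, so we may use the coupling of Section~\ref{s:prelim}. If the process gets stuck, then the open edges of $C$ connect the starting vertex to fewer than $t$ vertices. But the open edges form a copy of $G\left(n,\frac{1+(1-o(1))\eps}n\right)$. By Theorem~\ref{t:Luczak} and Lemma~\ref{l:core}(a), whp the $2$-core of its largest component is a connected subgraph of $C$ covering all but $o(\eps^2n)$ vertices of $C$. So whp $R$ reaches $t$ vertices.

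The tree $R$ was chosen using only the coloured core. By Lemma~\ref{l:Fmt}(b) and $\eps t\to\infty$, whp the trees attached to $V(R)$ have total order
\[
W=(1+o(1))t/\eps=(1-\delta+o(1))L^*.
\]
Given their vertex set, they form a copy of $F(W,t)$. Corollary~\ref{c:attach} now provides the required tree.

\subsubsection*{Case (3): the critical window}
Here $\ell\ge(2/3-o(1))\log n$ and $c=\Omega(n^{2/3}\log n)$. Let $\omega\to\infty$ slowly, and sandwich $G$ between random graphs with edge probabilities $(1-\sqrt\omega\,n^{-1/3})/n$ and $(1+\omega n^{-1/3})/n$. By Theorem~\ref{t:Luczak}, whp $L\ge n^{2/3}/\omega$, and so the largest component of $G$ lies in the largest component of the denser graph. Hence whp $L\le3\omega n^{2/3}$, and by Lemma~\ref{l:core}(a) the core $C$ has at most $3\omega^2n^{1/3}$ vertices. Since $\omega$ is arbitrary, $L=\Op(n^{2/3})$, and we may assume that $L=O(c/\ell)$.

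Take $\omega=\log\log n$. Let $R$ be a spanning tree of $C$, or a single vertex if the largest component is a tree, and let $t=|V(R)|$. Whp $R$ is rainbow, since $t^2=o(c)$. Also $t\le\sqrt L\log L$. Corollary~\ref{c:attach}, with both of its parameters $K$ and $W$ equal to $L$, gives a rainbow tree of order at least $(1-o(1))\phi_L(L)\ge(1-o(1))\phi_K(L)$.

This completes the proof of Theorem~\ref{t:main}. \qed

\section{Proof of Theorem~\ref{t:second}}\label{s:second}

In this section put
\[
W=2\eps n,\qquad K=\min\left\{\frac1{\eps^2},\frac{\eps^2n^2}c\right\},\qquad\ell=\log K,\qquad b=\frac K\ell,\qquad\lambda=\frac{W^2\ell}{\pi c}.
\]
Then $K\to\infty$ and $\lambda=o(W)$, and we must show that whp $L-T=(1+o(1))\lambda$. Let $F$ be the forest attached to the core $C$. Whp it has $t=(1+o(1))\eps W$ roots. By Lemma~\ref{l:Fmt}, its bridge numbers sum to $\Sigma=\Op(n)$, and whp each of its trees has $o(W)$ vertices.

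\begin{claim}\label{c:Lambda}
Whp $\Lambda_{1,b}(F)=(1+o(1))\lambda$.
\end{claim}

\begin{proof}
For a fixed relative error, the conditional probability over the colouring that the estimate fails is a function of the uncoloured component. So it suffices to work in the model of Lemma~\ref{l:core}(b), conditioned on a core with $t=(1+o(1))\eps W$ vertices. There $F$ consists of the first $t$ trees of the Poisson$(\mu)$ sequence. Its order has mean $t/(1-\mu)=(1+o(1))W$ and variance $t\mu/(1-\mu)^3=o(W^2)$. Thus whp $\Lambda_{1,b}([w])\le\Lambda_{1,b}(F)\le\Lambda_{1,b}([w'])$ for suitable deterministic $w,w'=(1+o(1))W$. Lemma~\ref{l:step} applies to both intervals.
\end{proof}

\subsection{The upper bound on $T$}
Let $S$ be a rainbow tree with more than $L/2$ vertices. Whp any such tree lies in the largest component and meets $C$. So each non-root vertex of $F$ in $S$ is joined in $S$ to its parent, and the branch of each non-root vertex outside $S$ avoids $S$.

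Among the vertices with $B(u)<b$, let $D$ consist of the non-roots outside $S$, together with the smaller member of each clash involving a root. Then $D$ is admissible for $\Lambda_{1,b}(F)$. By Lemma~\ref{l:moments}(a), the clashes involving roots have total weight $\Op(tW\sqrt b/c)=\Op(W^2/c)$. Hence $\Lambda_{1,b}(F)\le L-|V(S)|+\Op(W^2/c)$, and Claim~\ref{c:Lambda} gives $L-T\ge(1-o(1))\lambda$ whp.

\subsection{The lower bound on $T$}
Examine the edges of $C$ in turn, and delete each one whose colour has already appeared. By Lemma~\ref{l:core}(a), we may couple this with percolation in which edges are closed with probability $\rho=3\eps^2n/c=o(\eps)$. Let $G'$ be the graph of open edges and let $L'$ be the order of its largest component.

\begin{claim}\label{c:perc}
$L-L'=\Op(\rho n)=\Op(W^2/c)$.
\end{claim}

\begin{proof}
Let $\sigma$ be the sum of the squares of the orders of the other components of $G'$. Given the vertex set of its largest component, the rest of $G'$ is a binomial random graph conditioned on a decreasing event, and whp $(n-L')(1-\rho)p\le1-\eps/2$. Harris's inequality and comparison with a branching process give $\sigma=\Op(n/\eps)$.

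Given $G'$, every other pair is a closed edge independently with probability at most $2\rho/n$. Counting paths of components, the expected number of further vertices that these edges connect to the largest component of $G'$ is at most $L'\sum_{j\ge1}(2\rho\sigma/n)^j$. This is $\Op(\rho n)$, because $\rho\sigma/n=\Op(\rho/\eps)$ and $\rho=o(\eps)$. Whp the resulting component is the largest one of $G(n,p)$.
\end{proof}

After the deletions we therefore have a connected graph on $L-\Op(W^2/c)$ vertices, made up of a rainbow subgraph of $C$ and the trees of $F$ attached to it. We now delete branches of $F$ as follows, where $b'=K\ell$.
\begin{enumerate}[(1)]
\item Delete the branches of a set attaining $\Lambda_{1,b}(F)$. Whp this costs at most $(1+o(1))\lambda$ vertices.
\item Delete the branch below each edge that shares its colour with an edge of $C$. This costs $\Op(\eps^2n\Sigma/c)=\Op(W^2/c)$.
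\item Delete the branch of the smaller member of each clash that has weight less than $b'$ and a member with $B(v)\ge b$. By Lemma~\ref{l:moments}(b) this costs $\Op(W^2(\log\ell)^2/c)$.
\item Do the same for each clash between non-roots of weight at least $b'$. Here $N(b')=\Op(W/\sqrt{b'})$. If $K=\eps^{-2}$, the cost is $\Op(N(b')\Sigma/c)=\Op(W^2/c)$. Otherwise whp there are no such clashes, since $N(b')^2/c=\Op(1/\ell)$.
\end{enumerate}
What remains is connected and rainbow, and whp it has at least $L-(1+o(1))\lambda$ vertices. \qed

\section{Sparse regime}\label{s:sparse}

The preceding theorems give the bounds of Theorem~\ref{t:sparse} with probability close to $1$ when $\eps$ is a small constant. To make the probability tend to $1$, we combine concentration with sprinkling in a standard way. Write $T(d)$ for the value of $T$ in $G_{\alpha n}(n,d/n)$.

\begin{lemma}\label{l:shift}
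Let $\alpha,d,x,\zeta>0$ be constants. If $\Pb(T(d)\ge xn)$ is bounded away from $0$ along some sequence of values of $n$, then along this sequence whp $T(d+\zeta)\ge(x-\zeta)n$.
\end{lemma}

\begin{proof}
We may assume that $\zeta<x$. Let $k$ be a large constant, and let $Y$ be the largest order of a rainbow forest in $G_c(n,d/n)$ all of whose trees have at least $k$ vertices. Deleting an edge changes $Y$ by at most $2k$, so the Efron--Stein inequality gives $\Var Y=O(n)$. Since $Y\ge xn$ with probability bounded away from $0$, whp $Y\ge(x-\zeta/2)n$. Removing leaves and isolated vertices, we obtain a rainbow forest on exactly $(x-\zeta/2)n$ vertices with at most $n/k$ trees. As $xn\le c+1$, any forest on these vertices leaves at least $\zeta n/2-1$ colours unused.

Raising $d$ to $d+\zeta$ whp adds at least $\zeta n/3$ new edges, which we reveal in random order. Accept an edge if it joins two trees of the current forest and has an unused colour. While no tree has $(x-\zeta)n$ vertices, at least $\zeta^2n^2/8$ pairs join different trees. So each edge is accepted with probability at least some $q=q(\alpha,\zeta)>0$. If this persisted to the end, whp at least $q\zeta n/6$ edges would be accepted. That is impossible for $k>6/(q\zeta)$.
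\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sparse}]
Let $x^-_\delta(\eps)<x^+_\delta(\eps)$ be the two bounds in the theorem. They are continuous in $\eps$. We first show that there is $\eps_0>0$ such that, for all $\eps<\eps_0$, all $\alpha>0$ and all sufficiently large $n$,
\begin{equation}\label{e:half}
\Pb\left(x^-_{\delta/2}(\eps)\le T/n\le x^+_{\delta/2}(\eps)\right)\ge\frac12.
\end{equation}
If not, there are $\eps_j\to0$ and $\alpha_j$ for each of which \eqref{e:half} fails for infinitely many $n$. Choose such values $n_j$ growing so fast that, along this sequence, $\eps^3n\to\infty$, $\eps^{-2}\le\min\{c/\log n,\eps^2n^2/c\}$, and whp $|n/L-1/\gamma|=o(1/\alpha)$. On a subsequence, $c$ is either $O(\eps n\log(1/\eps))$ or $\omega(\eps n\log(1/\eps))$. Theorem~\ref{t:main} in the first case, and Theorem~\ref{t:second} in the second, show that whp
\[
\frac1T-\frac1L=(2+o(1))\frac{\log(1/\eps)}{\pi c}.
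\]
This contradicts the failure of \eqref{e:half}.

Now fix $\eps<\eps_0$ and $\alpha$. Choose $\zeta\in(0,\eps)$ so small that $\eps+\zeta<\eps_0$ and
\[
x^-_{\delta/2}(\eps-\zeta)-\zeta>x^-_\delta(\eps),\qquad x^+_\delta(\eps)-\zeta>x^+_{\delta/2}(\eps+\zeta).
\]
The lower bound follows from \eqref{e:half} at $\eps-\zeta$ and Lemma~\ref{l:shift}. If the upper bound failed with probability bounded away from $0$ along a subsequence, then Lemma~\ref{l:shift} would contradict \eqref{e:half} at $\eps+\zeta$.
\end{proof}

\section{Discussion}\label{s:disc}

Theorem~\ref{t:main} leaves out only $c=O(\log n)$, and there whp $T=\Theta(c)$. Indeed $T\le c+1$ always. Conversely, the expected number of components of $G_c(n,1/(2n))$ that are rainbow paths on $\lceil\min\{c,\log n\}/10\rceil$ vertices tends to infinity, and the second moment argument of \eqref{e:negcor} applies. We have not determined the constant when $c=\Theta(\log n)$.

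Cooley, Do, Erde and Missethan asked for the value of $T$ when $\eps$ and $\alpha=c/n$ are constant \cite[Question 5.1]{CDEM}. In particular they asked whether it is asymptotic to $L$ for large $\alpha$, and to the number of colours in the giant component for small $\alpha$. For small $\eps$, Theorem~\ref{t:sparse} shows that the answer is no in both cases. For every $\alpha$ a linear number of vertices of the giant component is missed. When $\alpha$ is much smaller than $\eps$, nearly every colour occurs in the giant component, yet a rainbow tree uses at most about a $\pi/(2\log(1/\eps))$ proportion of them. Our bounds match only in the limit $\eps\to0$, and so the following remains open.

\begin{question}
For constant $\eps>0$ and $c=\alpha n$, does $T/n$ converge in probability?
\end{question}

By Lemma~\ref{l:shift}, the concentration of $T$ asked about in \cite[Question 5.2]{CDEM} would follow if $T/n$ were known to vary continuously with $\eps$, uniformly in $n$.

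Finally, we proved Theorem~\ref{t:second} only in the supercritical regime. Comparing it with Theorem~\ref{t:main} suggests one formula for the whole phase transition.

\begin{question}
Let $\eps=o(1)$ and $K^*=\min\{\eps^{-2},c/\log n,L^2/c\}$, and suppose that $K^*\to\infty$ in probability. Is it true, also in the subcritical regime and the critical window, that whp $\frac1T-\frac1L=(1+o(1))\frac{\log K^*}{\pi c}$?
\end{question}

\end{document}
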